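# A short computation of the K(2)-local mod 3 Moore spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Henn, Karamanov and Mahowald describing the $E_2$- and $E_\infty$-terms of the Adams–Novikov spectral sequence for $L_{K(2)}V(0)$ at the prime 3, including their module structures. The hardest step of the original proof is the middle differential of the duality complex. We reduce it to a product of four signs, using the fact that the Sylow subgroup of the stabilizer group fixes the discriminant up to cubes.

## 1. Introduction

Let $E$ be Morava $E$-theory of height 2 at the prime 3. Let $\mathbb G=\mathbb G^1\times\mathbb Z_3$ be its extended stabilizer group, and put $M=E_*/3$. We study the spectral sequence
$$\mathcal E_2^{q,t}=H^q(\mathbb G,M_t)\Longrightarrow \pi_{t-q}L_{K(2)}V(0).$$

**Previous work.** Shimomura [Sh] first computed this spectral sequence. Henn, Karamanov and Mahowald [HKM, Theorems 1.6–1.8] corrected and sharpened his answer, using the resolution of [GHMR] and the computation for $V(1)$ in [GHM]. Theirs is the simplest proof known to me; the recent recalculation [PV] concerns large primes.

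The proof in [HKM] expands the universal formal group law and approximates the action of four group elements, some modulo $u_1^{11}$. It then approximates the middle map of the resolution and evaluates it by a lengthy calculation left to the reader.

**What is new.** The theorem is that of [HKM]. The new proof simplifies it in three places.

1. The middle map is $A^2B^2+ABAB$ to leading order, for two difference operators $A,B$. On the invariant subspace $\Delta\cdot(\text{cubes})$, leading terms suffice to evaluate it (§3). No formal group law is expanded.
2. The higher algebraic differentials and the extensions follow from one long exact sequence, with no chain-level comparison maps (§5).
3. The topological differentials follow by inverting $\beta$. We use only one cycle from the computation for $V(1)$ (§6).

From [HKM] I keep the use of the duality complex and the Frobenius recursion of §4, which goes back to [MRW]. Describing the action by elliptic curves follows [Beh] and [Bea]. The two generators of order three appear in [GSS].

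### The theorem

Let $\delta_0$ and $\delta_1$ be the Bocksteins for $3$ and $v_1$. Put
$$\alpha_1=\delta_0v_1,\qquad \tilde\alpha=\delta_1v_2,\qquad \beta=\delta_0\tilde\alpha .$$
Their bidegrees are $(1,4)$, $(1,12)$ and $(2,12)$. Reductions and restrictions keep the same names.

An element $g$ of the central factor $1+3\mathbb Z_3$ acts on $E_{2n}$ by $g^{-n}$. This action is trivial on $M$, so the Künneth formula gives [HKM, Theorem 1.7]:
$$\mathcal E_2=H\otimes\Lambda(\zeta),\qquad H=H^*(\mathbb G^1,M).$$
The central action on $E_t/9$ is trivial if $12\mid t$ and nontrivial if $t=4$. Hence $\tilde\alpha,\beta\in H$, and we can choose the sign of $\zeta$ so that $\alpha_1=\alpha-v_1\zeta$ with $\alpha\in H$. Applying the mod 3 Bockstein to $v_1\tilde\alpha=0$ gives
$$v_1\beta=-\alpha_1\tilde\alpha=-\alpha\tilde\alpha,\qquad v_1^2\beta=0.\tag{1}$$
Put $R=\mathbb F_3[v_1,\beta]$ and $R'=R\otimes\Lambda(\zeta)$.

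**Theorem A.** *There are classes $\Delta$ and $e$, of bidegrees $(0,24)$ and $(3,0)$, with*
$$\beta^{-1}H=\mathbb F_3[\Delta^{\pm1},\beta^{\pm1}]\otimes\Lambda(\alpha,\tilde\alpha,e).$$
*With $w$ running over the monomials $\Delta^k$ and $\Delta^ke$ for $k\in\mathbb Z$,*
$$H=\bigoplus_w\,(RX_w\oplus RY_w\oplus RZ_w).$$
*The generators $X_w,Y_w,Z_w$ localize to $\beta^\varepsilon w$, $\beta^\varepsilon w\alpha$, $\beta^\varepsilon w\tilde\alpha$. Their annihilators are $(v_1^\rho,\beta v_1^2)$, $(v_1^\rho,\beta v_1)$, $(v_1^\rho,\beta v_1)$. The numbers $\varepsilon,\rho$ for each generator are given below, where $v_1^\infty=0$ and a nonzero $k$ is written $3^\nu u$ with $3\nmid u$.*

| generator | condition | $\varepsilon$ | $\rho$ |
|---|---|---|---|
| $X_{\Delta^k}$ | $k=0$ | 0 | $\infty$ |
| | $k\ne0$ | 1 | 2 |
| $Y_{\Delta^k}$ | $k=0$ | 0 | $\infty$ |
| | $k$ odd | 0 | 1 |
| | $u\equiv4,10 \pmod{18}$ | 0 | $4\cdot3^{\nu+1}-1$ |
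| | otherwise | 1 | 1 |
| $Z_{\Delta^k}$ | $k$ even | 0 | 1 |
| | $k\equiv1,3\pmod 6$ | 0 | 3 |
| | $k\equiv5\pmod 6$ | 1 | 1 |
| $X_{\Delta^ke}$ | $k$ even | 0 | 2 |
| | $k$ odd | 0 | $4\cdot3^\nu$ |
| $Y_{\Delta^ke}$ | $k\equiv4\pmod 6$ | $-1$ | 11 |
| | otherwise | 0 | 1 |
| $Z_{\Delta^ke}$ | $u\equiv1\pmod 6$ | $-1$ | $6\cdot3^\nu+1$ |
| | $u\equiv11\pmod{18}$ | $-1$ | $30\cdot3^\nu+1$ |
| | otherwise | 0 | 1 |

In particular $\mathcal E_2\to\beta^{-1}\mathcal E_2$ is bijective for $q\ge5$, and we name classes in that range by their localizations. Define $\tau(w)\in\mathbb Z/3$ by $\tau(\Delta^k)=k$ and $\tau(\Delta^ke)=k+1$.

**Theorem B.** *We have $\mathcal E_\infty=\mathcal E_{10}$. As an $R'$-module, it is the direct sum over $w$ of the following subquotients of $\mathcal E_2$, where brackets denote $R'$-spans:*
$$\begin{array}{ll}
\langle X_w,Y_w,Z_w\rangle/\langle r_1,r_2,r_3,r_4\rangle&\text{if }\tau(w)=0,\\
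\langle v_1X_w,Y_w,v_1Z_w\rangle/\langle r_1,r_2\rangle&\text{if }\tau(w)=1,\\
\langle v_1^2X_w,v_1Y_w,v_1Z_w\rangle&\text{if }\tau(w)=2.
\end{array}$$
*The relations are*
$$\begin{aligned}
r_1&=\beta^{2+\varepsilon(X_{\Delta w})}\,w(\alpha-v_1\zeta),& r_2&=\beta^{3+\varepsilon(Z_{\Delta w})}\,wv_1,\\
r_3&=\beta^{4+\varepsilon(Y_{\Delta^2w})}\,w(\beta-\tilde\alpha\zeta),& r_4&=\beta^{4+\varepsilon(X_{\Delta^2w})}\,w\tilde\alpha .
\end{aligned}$$

These are Theorems 1.6 and 1.8 of [HKM], regrouped by $w$. Up to the signs of generators, the dictionary is as follows.

- Their generators involving $\Delta_k$ belong to $w=\Delta^k$.
- Those involving $\overline\Delta_k$, later renamed $\Sigma^{48}\overline\Delta_{k-2}$, belong to $w=\Delta^ke$.
- Our $Y_{\Delta^ke}$ and $Z_{\Delta^ke}$ with $\varepsilon=-1$ are their $\overline b_{3k-1}$ and $\overline b_{3k}$.
- Our $v_1Z_{\Delta^{6m+1}}$ is their $b_{18m+5}$.

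For example, $w=1$ gives the relations $\beta^3\alpha=\beta^3v_1=\beta^6=\beta^5\tilde\alpha=0$.

### Cited results

Let $\mathcal O=W(\mathbb F_9)\langle S\rangle$, with $S^2=3$, be the endomorphism ring of the Honda formal group. Let $\omega$ be a primitive eighth root of unity, $\phi$ the Galois generator, and $a=-(1+\omega S)/2$. Put $G_{24}=\langle a,\omega^2,\omega\phi\rangle$ and $SD_{16}=\langle\omega,\phi\rangle$. Let $\chi$ be the character of $SD_{16}$ with $\chi(\omega)=\chi(\phi)=-1$.

Besides Lubin–Tate and Serre–Tate theory, we use the following results. All predate [HKM].

**(F1)** [GHMR, Theorem 4.1]. There is an exact sequence of $\mathbb Z_3[[\mathbb G^1]]$-modules
$$0\to C_3\xrightarrow{\partial_3}C_2\xrightarrow{\partial_2}C_1\xrightarrow{\partial_1}C_0\to\mathbb Z_3\to0,$$
where $C_0=C_3=\mathbb Z_3[[\mathbb G^1/G_{24}]]$ and $C_1=C_2$ is induced from $\chi$. We assume no formulas for the maps.

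**(F2)** Hopkins–Miller; see [GHMR, §3]. The Tate cohomology $\hat H^*(G_{24},E_*)$ is $\mathbb F_3[\Delta^{\pm1},\beta^{\pm1}]\otimes\Lambda(\alpha_1)$, with $\Delta$ in bidegree $(0,24)$. In the spectral sequence for $E^{hG_{24}}$ we have $d_5\Delta=\pm\alpha_1\beta^2$ and $d_9(\Delta^2\alpha_1)=\pm\beta^5$.

**(F3)** [La, V.2.5.8]. An analytic pro-$p$ group of dimension $d$ and finite cohomological dimension is a Poincaré duality group of dimension $d$.

**(F4)** [DH], [Ra, §4.4]. The spectral sequence for $L_{K(2)}S^0$ is multiplicative, acts on $\mathcal E_r$, and receives a map from the classical Adams–Novikov spectral sequence. The classes $\alpha_1,\beta,\zeta$ are permanent cycles, and Toda's differential $d_5\beta_{3/3}=\pm\alpha_1\beta^3$ holds. For $V(0)$, the class $\tilde\alpha$ is a permanent cycle and the differentials are $v_1$-linear.

**(F5)** [GHM]; see also [GH, §3]. The kernel of restriction from $H^3(\mathbb G,(M/v_1)_{48})$ to $G_{24}$ is spanned by a $d_5$-cycle of the spectral sequence for $V(1)$. This class is called $\beta a_{35}$ there.

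Theorem A does not use (F4) or (F5).

## 2. The action in closed form

Write $\mathbb D=\mathcal O[1/3]$, so that $\mathbb G=\mathbb D^\times/3^{\mathbb Z}$ with $\phi$ corresponding to $S$. The central element $-1$ forces the cohomology of $M_t$ to vanish unless $4\mid t$. We discard the other degrees and replace $\mathbb G^1$ by
$$G=\mathbb G^1/\{\pm1\}=\mathbb D^\times/\mathbb Q_3^\times .$$

Put $i=\omega^2$ and $\pi=\omega S$. Then $i^2=-1$, $\pi^2=-3$ and $i\pi=-\pi i$. Since $\omega(1+i)=\omega+\omega^3\in\mathbb Q_3$, we have $\omega=1-i$ in $G$.

The images of $G_{24}$ and $SD_{16}$ in $G$ are $F=\langle a,i,\pi\rangle$ and $Q=\langle\omega,\pi\rangle$, of orders 12 and 8. The kernel of $\chi$ on $Q$ is $Q_0=\langle i,\pi\rangle$. We have $G=P\rtimes Q$, where $P$ is the pro-3 group of norm one elements of $1+\pi\mathcal O$. It contains the noncommuting elements of order three
$$a=-(1+\pi)/2,\qquad b=\omega a\omega^{-1}=-(1-i\pi)/2 .$$
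Conjugation by $\omega$ sends $(a,b)$ to $(b,a^{-1})$, and conjugation by $\pi$ sends it to $(a,b^{-1})$.

Let $L=\mathbb F_9((u_1))$, and let $L_j$ consist of the elements of pole order at most $j$. Division by the invariant $v_1^j$ identifies $M_{4j}$ with $L_j$. We call $j$ the *weight*. Multiplication by $v_1$ becomes the inclusion $L_j\subset L_{j+1}$. The elements of $P$ and $\omega$ act $\mathbb F_9$-linearly, while $\pi$ conjugates $\mathbb F_9$.

**Lemma 1.** *There are $s,c\in L$ with simple poles such that*
$$s^2+c^2=1,\quad as=s+1,\quad bc=c+1,\quad \omega s=c,\quad\omega c=-s,\quad \pi s=s .$$

*Proof.* Consider the supersingular curve $y^2=x^3-x$ over $\mathbb F_3$. Its Frobenius has square $-3$. Its formal group is therefore, over $\mathbb F_9$, the twist by $-1$ of the Honda formal group. As $-1$ acts trivially in degrees divisible by 4, both formal groups give the same $G$-ring $M$.

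By Skolem–Noether we may take $\pi$ to be the Frobenius of the curve and $i$ to be $(x,y)\mapsto(-x,\sqrt{-1}\,y)$. Then $a$ is one of the automorphisms $x\mapsto x\pm1$.

By Serre–Tate, the universal deformation in characteristic 3 is a curve
$$y^2=(x-x_1)(x-x_2)(x-x_3),$$
with $x_1$ lifting the root $0$. Its Hasse invariant is $v_1=-(x_1+x_2+x_3)$. The function $s=(x_2-x_3)/v_1$ is independent of the Weierstrass coordinate, has a simple pole, and is defined over $\mathbb F_3$. Thus $\pi s=s$.

The automorphism $i$ exchanges $x_2$ and $x_3$, so $is=-s$. The automorphism $a$ permutes the roots cyclically, and $(x_3-x_1)-(x_2-x_3)=v_1$. So $as=s+1$, after changing the sign of $s$ if necessary.

Translate so that $x_1=0$. The curve becomes $y^2=x^3+a_2x^2+a_4x$, and $s^2=1-a_4/a_2^2$. On the special fibre, $1\pm i$ are dual 2-isogenies, both with kernel generated by $(0,0)$. Hence $\omega$ replaces the deformation by its quotient by $(0,0)$. This quotient is
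$$y^2=x^3-2a_2x^2+(a_2^2-4a_4)x,$$
on which $(0,0)$ generates the kernel of the dual isogeny. Therefore $\omega(s^2)=a_4/a_2^2=1-s^2$. Put $c=\omega s$; the remaining formulas follow. ∎

Set
$$z=c^2-s^2=1+s^2,\qquad \Delta=(s^3-s)^2=s^2c^4=z^3+z^2-z-1 .$$
Then $L^{Q_0}=\mathbb F_3((z^{-1}))$, $L^F=\mathbb F_3((\Delta^{-1}))$ and $\omega z=-z$. The invertible invariant $\Delta\in L_6$ agrees in Tate cohomology, up to sign, with the class in (F2).

For $f\in\mathbb F_3((z^{-1}))$, write $|f|$ for its *degree* in $z$ and $f^-$ for its odd part. Its pole order is $2|f|$. The binomial theorem gives, for $k\in\mathbb Z$,
$$\Delta^k=z^{3k}+kz^{3k-1}-k^2z^{3k-2}+O(z^{3k-3}).\tag{2}$$

Let $\Omega=\mathbb F_3[[P]]$, a local ring with maximal ideal $I$. The pro-3 group $P$ acts trivially on each line $L_j/L_{j-1}$. Also $(g-1)s^{3j}=((g-1)s^j)^3$. Hence
$$IL_j\subset L_{j-1},\qquad IL_{3j}\subset L_{3j-2}.\tag{3}$$

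## 3. The three maps

Reduce (F1) modulo 3; it stays exact because its terms are torsion-free. Put
$$A=a-a^{-1},\qquad B=b-b^{-1}.$$
Note that $A^2=1+a+a^2$. Write $e_n$ for the standard generator of $C_n$. Then
$$C_0=\Omega e_0\oplus\Omega\omega e_0=\Omega/\Omega A\oplus\Omega/\Omega B .$$
For $n=1,2$, the module $C_n$ is $\Omega$-free on $e_n$. Its $\chi$-eigenvectors are the $\lambda e_n$ with $\lambda$ commuting with $Q$. We may replace $e_n$ by such an eigenvector whenever $\lambda$ is a unit.

**The first map.** The element $(1-\omega)e_0$ is a $\chi$-eigenvector in the image of $\partial_1$. By averaging over $Q$, it is the image of an eigenvector $\lambda e_1$. It does not lie in $IC_0$, so $\lambda$ is a unit. We may therefore assume
$$\partial_1e_1=(1-\omega)e_0 .$$
Exactness at $C_0$ now says $I=\Omega A+\Omega B$, so $a$ and $b$ generate $P$ topologically. They are congruent to $1+\pi$ and $1-i\pi$ modulo 3. Thus the Frattini subgroup of $P$ is $P\cap(1+3\mathcal O)$, with quotient $(\mathbb Z/3)^2$.

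Applying $\operatorname{Hom}_G(-,L_j)$ and taking the union over $j$ gives a complex
$$D^0\xrightarrow{d^0}D^1\xrightarrow{d^1}D^2\xrightarrow{d^2}D^3 .$$
Here $D^0=D^3=\mathbb F_3((\Delta^{-1}))$, and $D^1=D^2$ is the space of odd series in $z$. We have $d^0f=-f^-$. Each differential is the action of an element of $\mathbb F_3[[G]]$. It therefore commutes with cubing and does not raise degrees.

**Lemma 2 (the last map).** *For any choice of $e_2$, and a suitable sign of $e_3$, we have $\partial_3e_3=A^2\mu e_2$ with $\mu\in1+I^2$. If $y\in D^2$ is monic, then modulo terms of degree less than $3k$,*
$$d^2y\equiv-\Delta^k\ \text{ if }|y|=3k+1,\qquad d^2y\equiv k\Delta^k\ \text{ if }|y|=3k+2 .$$

*Proof.* The $a$-invariants of $\Omega$ are $A^2\Omega$, so $\partial_3e_3=A^2\mu e_2$ for some $\mu$. By averaging, we may assume $\mu$ commutes with $Q_0$.

Let $K$ be the kernel of the map $P\to\mathbb Z/3$ sending $a$ and $b$ to 1. Then $C_\bullet$ is a free resolution over $\mathbb F_3[[K]]$, with $C_3$ of rank two. By (F3), $H_3(K,\mathbb F_3)$ has dimension one. The ideal $I^3$ kills $\mathbb F_3[P/K]$. So if $\mu\in I$, then $\partial_3$ would vanish on $K$-coinvariants and $H_3(K,\mathbb F_3)$ would have dimension two.

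Thus $\mu$ is a unit, and we choose the sign so that $\mu\in1+I$. Since $i$ acts by $-1$ on $I/I^2$, in fact $\mu\in1+I^2$.

By (3), $I^2L_{6k+4}\subset L_{6k+1}$. By (2), modulo $O(z^{3k})$, the series $\mu y$ is therefore $\Delta^kz$ in the first case and $\Delta^k(z^2-kz)$ in the second. Finally, $A^2$ is the trace from $\mathbb F_3((z^{-1}))$ to $\mathbb F_3((\Delta^{-1}))$. The cubic equation for $z$ shows that $1,z,z^2$ have traces $0,-1,0$. ∎

The middle map comes from one relation in $P$.

**Lemma 3.** *There is an element $\Theta\in\Omega A\cap\Omega B$, commuting with $Q$, such that*
$$\Theta\equiv A^2B^2+ABAB\pmod{I^5}.$$

*Proof.* Put $\Theta_0=A^2B^2+ABAB$ and $\Theta_1=B^2A^2+BABA$. In characteristic 3,
$$\Theta_1-\Theta_0=[A,[B,[A,B]]].$$
We have $A\equiv1-a$ and $B\equiv1-b$ modulo $I^2$. So this bracket is congruent modulo $I^5$ to $\gamma-1$, where $\gamma$ is the group commutator $(a,(b,(a,b)))$.

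Now $\gamma\in1+\pi^4\mathcal O=1+9\mathcal O$. Hence $\gamma=g^3$, where $g=\exp(\frac13\log\gamma)$ lies in the Frattini subgroup $P\cap(1+3\mathcal O)$. Thus $g-1\in I^2$, and $\gamma-1=(g-1)^3\in I^6$.

It follows that $\Theta_1-\Theta_0\in I^5=I^4A+I^4B$. So there are $\lambda_0,\lambda_1\in I^4$ with
$$\Theta_0+\lambda_0B=\Theta_1+\lambda_1A\in\Omega A\cap\Omega B .$$
Conjugation by $Q$ preserves $\Omega A\cap\Omega B$ and permutes $\Theta_0,\Theta_1$. Averaging the displayed element over $Q$ gives $\Theta$. ∎

Let $V=\{\Delta g^3:g\in L\}$. The next lemma is the main calculation.

**Lemma 4.** *The space $V$ is $\Omega$-stable. If $f\in V$ has pole order divisible by 9, then*
$$\Theta f=-z^{-6}f+\text{lower terms}.$$

*Proof.* The element $a$ fixes $\Delta=s^2c^4$, and $b$ fixes $\omega\Delta=c^2s^4$. Their product $(sc)^6$ is a cube. So every $f\in V$ has two expressions
$$f=\Delta g^3=(\omega\Delta)^{-1}h^3,$$
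which show that the closed subspace $V$ is stable under $a$ and $b$. Pole orders in $V$ are multiples of 3, so $I$ lowers them by at least 3.

Suppose $f$ has pole order $3n$. Then $g$ and $h$ have pole orders $n-2$ and $n+2$. We have $Af=\Delta(Ag)^3$ and $Bf=(\omega\Delta)^{-1}(Bh)^3$, where
$$Ag=g(s+1)-g(s-1),\qquad Bh=h(c+1)-h(c-1).$$
Taking leading terms gives
$$Af\equiv-(n+1)s^{-3}f,\qquad Bf\equiv-(n-1)c^{-3}f\pmod{L_{3n-6}}.$$

Now let $3\mid n$ and work modulo $L_{3n-15}$, which contains $I^5f$. Read each word from right to left, lowering $n$ by one at each step. In $ABABf$, the second coefficient is $0$. In $A^2B^2f$, the four coefficients are $1,-1,1,-1$. Hence $\Theta f\equiv(sc)^{-6}f$. Finally, $(sc)^2=1-z^2$. ∎

**Corollary 5 (the middle map).** *We can choose $e_2$ so that $d^1=\Theta$. For every $m\in\mathbb Z$ there are then $x,x'\in D^1$ with*
$$|x|=18m+7,\quad|d^1x|=18m+3,\qquad |x'|=18m+17,\quad|d^1x'|=18m+11 .$$

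*Proof.* Let $9\mid N$ and put $f=\Delta z^{N-3}\in V$. Since $\Theta$ commutes with $Q$, it commutes with taking odd parts, and $\Theta f\in V^{Q_0}=\Delta\,\mathbb F_3((z^{-3}))$. Lemma 4 therefore gives
$$f=z^N+z^{N-1}-z^{N-2}-z^{N-3},\qquad \Theta f=-z^{N-6}-z^{N-7}+O(z^{N-8}).$$
For $N=18m+18$, take $x'=f^-$. For $N=18m+9$, take $x=(\Delta^{N/3}-f)^-$, which has degree $N-2$ by (2). As $\Theta\in\Omega A$ kills $\Delta^{N/3}$, both $\Theta x$ and $\Theta x'$ have the required degrees.

Since $\Theta\in\Omega A\cap\Omega B$, the eigenvector $\Theta e_1$ lies in $\ker\partial_1$. So $\Theta e_1=\partial_2(\lambda e_2)$ with $\lambda$ commuting with $Q$, and $\Theta=\lambda d^1$ on $D^1$.

Take $x$ with $|x|=7$ and $|\Theta x|=3$. Then $d^1x$ has degree 3, 5 or 7. It is killed by $d^2$, so Lemma 2 excludes 5 and 7. Thus $\lambda$ does not lower its degree, and $\lambda\notin I$ by (3). Replace $e_2$ by $\lambda e_2$. ∎

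## 4. The cohomology of the complex

By a *basis* of $D^n$ we mean a family with exactly one element of each possible degree. Every element of $D^n$ is a unique convergent linear combination of such a family.

**Proposition 6.** *The spaces $D^n$ have bases consisting of $1\in D^0$, a cycle of degree 1 in $D^1$, and pairs (source, its differential) with the following degrees. Here $r\ge0$ and $m\in\mathbb Z$, and the length is twice the difference of the degrees.*

| row | map | source | target | condition | length |
|---|---|---|---|---|---|
| (a) | $d^0$ | $3k$ | $3k$ | $k$ odd | 0 |
| (b) | $d^0$ | $3^{r+1}l$ | $3^r(3l-2)+1$ | $l\equiv\pm2\pmod 6$ | $4\cdot3^r-2$ |
| (c) | $d^1$ | $3^r(18m+6)+1$ | $3^r(18m+3)$ | | $6\cdot3^r+2$ |
| (d) | $d^1$ | $3^r(18m+16)+1$ | $3^r(18m+11)$ | | $10\cdot3^r+2$ |
| (e) | $d^2$ | $3k+1$ | $3k$ | $k$ even | 2 |
| (f) | $d^2$ | $3^r(3l+2)$ | $3^{r+1}l$ | $l\equiv\pm1\pmod 6$ | $4\cdot3^r$ |

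*Proof.* Rows (a) and (e), and the case $r=0$ of the other rows, follow from (2), Lemma 2 and Corollary 5. Cubing gives the rest of (f).

If $x\in D^1$ is monic of degree $n$ prime to 3, put
$$\Phi x=x^3-(\Delta^n)^- .$$
By (2), $\Phi x$ is monic of degree $3n-2$. Thus $\Phi$ triples $n-1$ and can be iterated. The identity $d^1\Phi x=(d^1x)^3$ gives (c) and (d). If $x=f^-$ with $f\in D^0$ and $|f|>n$, then $\Phi x=(f^3-\Delta^n)^-$ and $|f^3-\Delta^n|=3|f|$. This gives (b).

The table lists each degree of $D^3$, and each nonzero degree of $D^0$, exactly once. The same holds for the odd degrees $n$ of $D^2$, as one sees by removing the power of 3 from $n$.

For an odd degree $n\ne1$ of $D^1$, write $n-1=3^\nu u$ with $3\nmid u$.

- If $u\equiv2\pmod6$, then $n$ occurs in (a) for $\nu=0$ and in (c) for $\nu>0$.
- If $u\equiv4,10\pmod{18}$, it occurs in (b).
- If $u\equiv16\pmod{18}$, it occurs in (d).

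It remains to find a cycle of degree 1. By the bases of $D^2$ and $D^3$ just constructed, $d^1z\in\ker d^2$ is a convergent combination of targets in (c) and (d), of degree at most 1. Their sources have negative degree. Subtract the corresponding combination of sources from $z$. ∎

Write $D(M)=\operatorname{Hom}_G(C_\bullet,M)$. In weight $j$ it is the closed span of the basis elements of degree at most $j/2$. Its cohomology is therefore the sum of two free $\mathbb F_3[v_1]$-modules, on the unpaired elements, and one copy of $\mathbb F_3[v_1]/(v_1^{\text{length}})$ on each target. Only finitely many pairs straddle a given $j/2$, so the sum is finite in each weight.

## 5. Proof of Theorem A

Put $T^q=H^q(F,M)$. The Tate cohomology in (F2) is killed by 3, and $\delta_0\tilde\alpha=\beta$ is a unit in it. So the Bockstein sequence gives
$$\hat T:=\hat H^*(F,M)=\mathbb F_3[\Delta^{\pm1},\beta^{\pm1}]\otimes\Lambda(\alpha,\tilde\alpha).$$
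This equals $T$ in positive degrees, and $v_1$ acts by (1). In particular, $v_1$ kills the odd part and $v_1^2$ kills the even part.

Put $U^q=\operatorname{Ext}^{q-1}_{\mathbb F_3[[G]]}(\operatorname{im}\partial_1,M)$. There is a long exact sequence, natural in the coefficients and $H$-linear up to sign,
$$\cdots\to U^q\to H^q\to T^q\xrightarrow{\kappa}U^{q+1}\to\cdots.\tag{4}$$
Since $C_1$ and $C_2$ are projective, $U^1$ is the group of 1-cycles of $D(M)$, and
$$U^2=H^2(D(M)),\qquad U^3=H^3(D(M)),\qquad U^q=T^{q-3}e\quad(q\ge4).$$
Here $e$ is the class of $1\in D^3$. On $T^0$ the map $\kappa$ is $d^0$, so $H^0=\mathbb F_3[v_1]$.

**Lemma 7.** *We have $v_1\beta H^1=0$. Every class of $T^2$ lifts to a class of $H^2$ killed by $v_1^2$. Every class of $T^3$ lifts to a class of $H^3$ killed by $v_1$.*

*Proof.* The largest quotient of $P$ of nilpotency class two is nonabelian and generated by two elements of order three. It is therefore the Heisenberg group of order 27, the universal such group. So $a$ and $b$ can be sent to any two elements of order dividing 3 in any group of class at most two.

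The Heisenberg quotient shows that all products of classes in $H^1(P,\mathbb F_3)$ vanish. The same then holds for $H^1(G,M/v_1)$. For $\xi\in H^1$, equation (1) gives $v_1\beta\xi=\pm\delta_1(v_2\alpha\xi)=0$.

Every class of $T^2$ is a Bockstein from $H^1(F,M/v_1^2)$, and every class of $T^3$ is a Bockstein from $H^2(F,M/v_1)$. It suffices to lift a class $\eta$ in either of these groups to $G$.

First we find a class on $P$ that restricts to $\eta$ on $\langle a\rangle$ and to zero on $\langle b\rangle$. For $M/v_1$, inflate along the retraction $P\to\langle a\rangle$ that kills $b$. For $N=L_j/L_{j-2}$, let $\bar P$ be the image of $P$ in $\operatorname{Aut}N$. The group $N\rtimes\bar P$ consists of unitriangular $3\times3$ matrices, so has class at most two. Representing $\eta$ by a cocycle, the assignment $a\mapsto(\eta(a),a)$, $b\mapsto(0,b)$ defines the required cocycle on $P$.

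Now corestrict from $P$ to $G$. The four elements of $Q_0$ fix $\eta$, and the other four elements of $Q$ exchange $\langle a\rangle$ and $\langle b\rangle$. So the result restricts to $4\eta=\eta$ on $\langle a\rangle$, and hence on $F$. ∎

**Lemma 8.** *If $y\in\ker d^2$ has pole order exactly $j$, its class $[y]\in U^2$ of weight $j$ satisfies $\beta[y]\ne0$.*

*Proof.* Put $J=\operatorname{im}\partial_2$. The cycle $y$ defines a map $\psi:J\to L_j$, and $\beta[y]$ is $\pm\beta\psi\in\operatorname{Ext}^2(J,M)=U^4$.

With $\mu$ as in Lemma 2, the element $\mu\partial_2e_2$ is killed by $A^2$. It defines a class $\eta\in H^1(\langle a\rangle,J)=\ker A^2/AJ$. Its image $\psi_*\eta=[\mu y]$ is nonzero, because $\mu y$ has pole order $j$ and $AL_j\subset L_{j-1}$.

The class $\beta$ is a unit in $\hat H^*(\langle a\rangle,M)$, so $\beta\psi_*\eta\ne0$. This is the Yoneda product of the restriction of $\beta\psi$ with $\eta$. Hence $\beta\psi\ne0$. ∎

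**Degree one.** Let $3\nmid n$. The class $\bar z^n\in L_{2n}/L_{2n-1}$ is $F$-invariant, but no $F$-invariant of $L$ has degree $n$. So $t_n=\delta_1\bar z^n\in T^1$ is nonzero, of weight $2n-1$. Comparing weights gives
$$t_{3k+1}=\pm\Delta^k\alpha,\qquad t_{3k+2}=\pm\Delta^k\tilde\alpha .$$
Thus the $t_n$ form a basis of $T^1$.

For odd $n$, let $x_n\in D^1$ be the basis element of degree $n$. With coefficients in $L_{2n}/L_{2n-1}$ we have $\kappa\bar z^n=d^0\bar z^n=\pm\bar x_n$. Connecting maps anticommute, so
$$\kappa t_n=\pm\delta_1\bar x_n=\pm[d^1x_n]\in U^2\quad\text{in weight }2n-1.\tag{5}$$
There are three cases.

1. *$n$ is even.* Then $\bar z^n$ is $G$-invariant. So $t_n$ lifts to a class $\xi_n\in H^1$ killed by $v_1$.
2. *$x_n$ is a cycle.* It generates a cyclic summand of $H^1(D(M))\subset H^1$, of length $\sigma\le\infty$. Its reduction $\bar x_n$ is a boundary, so $[x_n]=v_1\xi_n$ for some $\xi_n\in H^1$. Since $[x_n]$ is not divisible by $v_1$ in $H^1(D(M))$, the class $\xi_n$ restricts to $\pm t_n$. Its $v_1$-order is $\sigma+1$.
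3. *$x_n$ is a source in (c) or (d)*, with target $y$ and length $\sigma$. By (5), $\kappa t_n=\pm v_1^{\sigma-1}[y]\ne0$.

By (4), $H^1$ is the direct sum of the modules $\mathbb F_3[v_1]\xi_n$ from cases 1 and 2.

**The generators for $w=\Delta^k$.** In case 3, use Lemma 7 to choose a lift $\xi_n\in H^3$ of $\beta t_n$ that is killed by $v_1$. Put
$$Y_{\Delta^k}=\pm\xi_{3k+1},\qquad Z_{\Delta^k}=\pm\xi_{3k+2}.$$
Put $X_1=1$. For $k\ne0$, let $X_{\Delta^k}$ be a lift of $\beta\Delta^k$ that is killed by $v_1^2$.

Proposition 6 gives the values in the first half of the table in Theorem A. Indeed, for $n=3k+1\ne1$, case 2 means $u\equiv4,10\pmod{18}$, with $r=\nu+1$ in row (b). For $n=3k+2$, it means $k\equiv1,3\pmod6$, with $r=0$.

Let $H'$ be the $R$-span of these generators. The stated annihilating relations hold by (1) and Lemma 7. The direct sum of the stated cyclic modules maps isomorphically to $H^q$ for $q\le1$, and to $T^q$ for $q\ge2$. So there are no further relations, and $\kappa$ vanishes on $T^q$ for $q\ge2$. Consequently
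$$H=H'\oplus H'',\qquad H''=U^2/\kappa T^1\ \oplus\ \bigoplus_{q\ge3}U^q,$$
as $R$-modules.

**The generators for $w=\Delta^ke$.** Let $X_{\Delta^ke}$ be the class of the target of degree $3k$ in row (e) or (f), made monic. Then $\beta X_{\Delta^ke}=\beta\Delta^ke$. These classes give the odd part of $H''$, with the stated annihilators.

By case 3, $U^2/\kappa T^1$ is a sum of cyclic modules on the targets $y$ in (c) and (d). Their $v_1$-orders are $6\cdot3^r+1$ and $10\cdot3^r+1$. Lemma 8 and a comparison of weights give
$$\beta[y]=\pm\Delta^ke\alpha\ \text{ if }|y|=3k-1,\qquad \beta[y]=\pm\Delta^ke\tilde\alpha\ \text{ if }|y|=3k .$$
These $[y]$, up to sign, are the generators with $\varepsilon=-1$. The remaining monomials in $U^4=T^1e$ are the generators $Y,Z$ with $(\varepsilon,\rho)=(0,1)$. Together they give the even part of $H''$.

**Localization.** Inverting $\beta$ in (4) gives
$$0\to\hat Te\to\beta^{-1}H\to\hat T\to0 .$$
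The element $\Delta:=\beta^{-1}X_\Delta$ acts invertibly on both ends, so it is a unit. The five lemma then gives the asserted ring structure.

The generators of $H''$ localize as stated by construction. Those of $H'$ do so modulo $\hat Te$. For $X_{\Delta^k}$ and $Y_{\Delta^k}$, the group $\hat Te$ is zero in the relevant bidegree. For $Z_{\Delta^k}$, the only possible error is a multiple of $\beta^{\varepsilon-1}\Delta^{k+1}e$. This monomial is not killed by $v_1$, whereas $\tilde\alpha$ and the localization of $Z_{\Delta^k}$ are. So the error vanishes. ∎

## 6. Proof of Theorem B

By sparseness, $d_r=0$ unless $r\equiv1\pmod4$. Since $\beta$ is a permanent cycle, we may invert it on every page. Write $\hat{\mathcal S}_r$ and $\hat{\mathcal E}_r$ for the resulting spectral sequences of $S^0$ and $V(0)$. We will not need them to converge.

**The localized $E_2$-terms.** Since $3\beta=0$, the ring $\hat{\mathcal S}_2$ is killed by 3. As $\delta_0\tilde\alpha=\beta$, the Bockstein sequence gives
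$$\hat{\mathcal E}_2=\hat{\mathcal S}_2\oplus\hat{\mathcal S}_2\tilde\alpha,\tag{6}$$
and $\hat{\mathcal S}_2$ is the kernel of the mod 3 Bockstein. It contains $\alpha_1$, $\beta^{\pm1}$ and $\zeta$. It also contains $e$, which is defined integrally by (F1) and the augmentation $C_3\to\mathbb Z_3$.

The class $\beta_{3/3}$ is obtained from $v_2^3$ by the Bocksteins for $v_1^3$ and $3$. Its internal degree is 36, so its reduction lies in $H$, just as that of $\beta$ does. Its localization is nonzero by Toda's differential. By Theorem A it must be $\pm\beta\Delta$. Hence $\Delta^{\pm1}\in\hat{\mathcal S}_2$, and (6) gives
$$\hat{\mathcal S}_2=\mathbb F_3[\Delta^{\pm1},\beta^{\pm1}]\otimes\Lambda(\alpha_1,\Delta^2e,\zeta),\qquad d_5\Delta=\pm\alpha_1\beta^2 .$$

**The differentials for the sphere.** By its bidegree, $d_5(\Delta^2e)$ is a multiple of $\alpha_1\beta^2\Delta e$. That monomial is not divisible by $v_1$ in $\hat{\mathcal E}_2$, so it stays nonzero in the localized $E_2$-term for $V(1)$. But $X_{\Delta^2e}$ restricts to zero on $G_{24}$, so its image for $V(1)$ is a $d_5$-cycle by (F5). Therefore $d_5(\Delta^2e)=0$, and
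$$\hat{\mathcal S}_9=\mathbb F_3[\Delta^{\pm3},\beta^{\pm1}]\otimes\Lambda(\Delta^2\alpha_1,\Delta^2e,\zeta).$$

This ring vanishes in weights congruent to 2 modulo 3, so $d_9$ kills $\Delta^3$ and $\Delta^2e$. In bidegree $(10,60)$ it is spanned by $\beta^5$. Restriction to $G_{24}$ and (F2) then give $d_9(\Delta^2\alpha_1)=\pm\beta^5$. Thus $\hat{\mathcal S}_{10}=0$.

**The localized differentials for $V(0)$.** Since $1$ and $\tilde\alpha$ are permanent cycles, (6) is a splitting of spectral sequences. By (1),
$$v_1=-\beta^{-1}\alpha_1\tilde\alpha,\qquad \alpha=\alpha_1(1-\beta^{-1}\tilde\alpha\zeta).$$
So the nonzero differentials, extended linearly over $\mathbb F_3[\beta^{\pm1}]\otimes\Lambda(\zeta)$, are as follows. For $\tau(w)\ne0$,
$$d_5w=\pm\beta^2\Delta^{-1}w(\alpha-v_1\zeta),\qquad d_5(w\tilde\alpha)=\pm\beta^3\Delta^{-1}wv_1.\tag{7}$$
For $\tau(w)=2$,
$$d_9(w\alpha)=\pm\beta^4\Delta^{-2}w(\beta-\tilde\alpha\zeta),\qquad d_9(wv_1)=\pm\beta^4\Delta^{-2}w\tilde\alpha.\tag{8}$$

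**Removing the localization.** We claim that for $r=5,9,13$, the map $\mathcal E_r\to\hat{\mathcal E}_r$ is surjective for $q\ge4$ and injective for $q\ge r$.

For $r=5$ this is read off from Theorem A. Assume it for $r$. Any lift of a localized cycle is a cycle, since its differential has degree at least $r$. Any class of degree at least $r+4$ that localizes to a boundary is a boundary, since the source has degree at least 4 and can be lifted. This proves the claim for $r+4$.

It follows that (7) and (8) determine $d_5$ and $d_9$ in $\mathcal E_r$. It also follows that $\mathcal E_{13}$ vanishes for $q\ge13$, so there are no later differentials.

Consider the summand $\langle X_w,Y_w,Z_w\rangle$ of $\mathcal E_2$. If $\tau(w)=0$, it consists of cycles. Otherwise, (7) shows that its $d_5$-cycles are $\langle v_1X_w,Y_w,v_1Z_w\rangle$. These all survive $d_9$ if $\tau(w)=1$. If $\tau(w)=2$, formula (8) leaves $\langle v_1^2X_w,v_1Y_w,v_1Z_w\rangle$.

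This summand receives a $d_5$ exactly when $\tau(w)\in\{0,1\}$. The image is generated by
$$d_5X_{\Delta w}=\pm r_1,\qquad d_5Z_{\Delta w}=\pm r_2 .$$
It receives a $d_9$ exactly when $\tau(w)=0$. The image is generated by
$$d_9Y_{\Delta^2w}=\pm r_3,\qquad d_9(v_1X_{\Delta^2w})=\pm r_4 .$$
This proves Theorem B. ∎
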